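\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}
\newcommand{\CC}{\mathbf C}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Schwarz and Heinz inequalities for elliptic PDE in the plane]{Sharp Schwarz and Heinz inequalities for arbitrary elliptic PDE in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B45, 30C62; Secondary 35J70, 31A05}

\begin{abstract}
We prove that the Schwarz lemma and the Heinz inequality hold, with absolute constants, for every equation $a^{ij}(z)D_{ij}w=0$ in the plane. The coefficient matrix need only be measurable, nonnegative definite and nonzero. If a $C^1$ solution maps the unit disk into itself and fixes the origin, then the smaller singular value of $\nabla w(0)$ is at most $2$. If it is a homeomorphism onto the disk, then the larger singular value is at least $1/2$. Both constants are sharp. It follows that $K$-quasiconformal solutions are bi-Lipschitz in the quasihyperbolic metrics, with a constant depending on $K$ alone. Between smooth domains they are bi-Lipschitz in the Euclidean metric, under a weak lower bound on one coefficient near the boundary.
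\end{abstract}
\maketitle

\section{Introduction and notation}

\subsection{Quasiconformal mappings}
We identify $\CC$ with $\R^2$. The open disk with center $z$ and radius $r$ is $\U(z,r)$, and we put $\U=\U(0,1)$, $\T=\partial\U$. For a domain $D\ne\CC$ let $d_D(z)=\dist(z,\partial D)$. The singular values of a real $2\times2$ matrix $T$ are
$$|T|=\max_{|h|=1}|Th|,\qquad l(T)=\min_{|h|=1}|Th|.$$
Thus the Jacobian matrix of a mapping $w:D\to\CC$ satisfies
$$|\nabla w|=|w_z|+|w_{\bar z}|,\qquad l(\nabla w)=\big||w_z|-|w_{\bar z}|\big|.$$
A sense-preserving homeomorphism of class $W^{1,2}_{\rm loc}$ is \emph{$K$-quasiconformal} ($K$-q.c.) if $|\nabla w|\le K\,l(\nabla w)$ almost everywhere.

\subsection{Elliptic operator}
Let $A(z)=\{a^{ij}(z)\}_{i,j=1}^2$ be a measurable real symmetric matrix function in $D$, and put
$$L[w]=\sum_{i,j=1}^2a^{ij}(z)D_{ij}w.$$
Our only standing assumption is that $A(z)$ is nonnegative definite and nonzero for almost every $z$. Division by the trace does not change the equation $L[w]=0$, so we always suppose that
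\begin{equation}\label{A}
A(z)\ge0,\qquad \tr A(z)=1\qquad\text{a.e. in }D.
\end{equation}
In particular, $A$ may have rank one everywhere. A \emph{solution} is a function $w\in W^{2,2}_{\rm loc}(D)$ with $L[w]=0$ a.e. It is complex-valued unless we say otherwise, and we take its continuous representative.

The notion has a geometric meaning. By the separation theorem for convex sets, a $C^2$ mapping $w=u+iv$ is a solution for some such $L$ exactly when no real linear combination of the Hessians of $u$ and $v$ is definite at any point. In other words, the graph of $w$ is a saddle surface in $\R^4$.

\subsection{Background and statement of the main result}
Two inequalities underlie the metric theory of harmonic mappings. If $w:\U\to\U$ is harmonic and $w(0)=0$, then the Schwarz lemma gives $|\nabla w(0)|\le4/\pi$. If moreover $w$ is a homeomorphism onto $\U$, then $|\nabla w(0)|$ is bounded below by an absolute constant. This is the inequality of Heinz \cite{He}. Hall \cite{Ha} found its sharp form, $|w_z(0)|^2+|w_{\bar z}(0)|^2\ge27/(4\pi^2)$. See \cite{Du} for both results.

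For quasiconformal solutions the following results are known.

1) A harmonic q.c. mapping of $\U$ onto itself is bi-Lipschitz (Pavlovi\'c \cite{Pa}).

2) A harmonic q.c. mapping between proper subdomains of $\CC$ is bi-Lipschitz in the quasihyperbolic metrics (Manojlovi\'c \cite{Ma}).

3) Lipschitz continuity persists when the Laplacian is suitably integrable (Kalaj and Saksman \cite{KS}), and for harmonic q.c. mappings in space (Astala and Manojlovi\'c \cite{AM}, Gjokaj and Kalaj \cite{GK}).

4) If $A$ is Lipschitz continuous and uniformly elliptic, then a q.c. selfmapping of $\U$ with $|L[w]|\le\mathcal B|\nabla w|^2+\Gamma$ is Lipschitz (Kalaj \cite{Ka}).

The last result is our starting point. Its constants depend on the ellipticity of the operator. So do the constants in the interior estimates of Morrey and Nirenberg \cite[Chapter~12]{GT}, and in the Jacobian bounds of Alessandrini and Nesi \cite{AN2} for equations in divergence form. On the other hand, Bernstein's theorem on entire saddle graphs \cite{Be,Ho} requires no uniformity at all. One may therefore ask which \emph{local} estimates hold for all planar elliptic equations at once.

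An ordinary gradient estimate does not. The mappings $\tanh(Nx)+iy$ solve $D_{22}w=0$ and are uniformly bounded in $\U$, but $|\nabla w(0)|=N$ for $N\ge1$. Our main result shows that the derivative can be large in one direction only, and gives the best constants.

\begin{theorem}\label{main}
Let $L$ satisfy \eqref{A} and let $w$ be a solution in $D$. For almost every $z\in D$, and for every $z\in D$ if $w\in C^1(D)$, the following statements hold whenever $\U(z,r)\subset D$ and $R>0$.
\begin{itemize}
\item[(a)] If $|w-w(z)|\le R$ in $\U(z,r)$, then
$$l(\nabla w(z))\le\frac{2R}{r}.$$
\item[(b)] If $w$ is injective in $\U(z,r)$ and $w(\U(z,r))\supset\U(w(z),R)$, then
$$|\nabla w(z)|\ge\frac{R}{2r}.$$
\end{itemize}
The constants $2$ and $1/2$ are best possible, even for smooth uniformly elliptic operators and smooth diffeomorphisms of $\overline\U$ fixing $z=0$.
\end{theorem}

For a single equation, the direction in which the derivative is controlled can be chosen independently of the solution.

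\begin{corollary}\label{direction}
Let $L$ satisfy \eqref{A} in $\U(z,r)$. There is a unit vector $\xi$ such that every real $C^1$ solution $u$ in $\U(z,r)$ satisfies
$$|\langle\nabla u(z),\xi\rangle|\le\frac{2\sqrt2}{r}\sup_{\U(z,r)}|u-u(z)|.$$
\end{corollary}

For a quasiconformal mapping one singular value controls the other. Hence result 2) extends to every operator.

\begin{theorem}\label{interior}
Let $L$ satisfy \eqref{A}, and let $w$ be a $K$-q.c. solution mapping $D$ onto $\Omega$. If $D\ne\CC$, then
\begin{equation}\label{qh}
\frac1C\,\frac{d_\Omega(w(z))}{d_D(z)}\le l(\nabla w(z))\le|\nabla w(z)|\le C\,\frac{d_\Omega(w(z))}{d_D(z)}\qquad\text{a.e. in }D.
\end{equation}
If $D=\CC$, then a positive multiple of $w$ is $C$-bi-Lipschitz. In both cases $C$ depends only on $K$.
\end{theorem}

To extend result 1) we use a condition on the normal coefficient near the boundary, and even this coefficient may tend to zero.

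\begin{theorem}\label{global}
Let $D$ and $\Omega$ be bounded Jordan domains with $C^2$ boundaries. Let $L$ satisfy \eqref{A}, and suppose that for some $\lambda,\delta_0>0$ and $0\le\mu<1/K$,
\begin{equation}\label{normal}
\langle A\nabla d_D,\nabla d_D\rangle\ge\lambda\, d_D^{\,\mu}\qquad\text{a.e. in }\{z\in D:d_D(z)<\delta_0\}.
\end{equation}
Then every $K$-q.c. solution $w$ mapping $D$ onto $\Omega$ is bi-Lipschitz. The constant depends only on $K,\lambda,\mu,\delta_0,D,\Omega$ and one pair of points $z_0$, $w(z_0)$.
\end{theorem}

\begin{remark}
For $\mathcal B=\Gamma=0$, Theorem~\ref{global} removes both the continuity and the uniform ellipticity of $A$ from result 4), and adds the lower bound. It does not cover positive $\mathcal B$ or $\Gamma$. Indeed, Proposition~\ref{inhom} shows that in that case no estimate independent of the ellipticity exists. We do not claim that the range $\mu<1/K$ is optimal.
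\end{remark}

\begin{remark}
Since its constants are absolute, Theorem~\ref{main} applies to nonlinear equations before any bound on their ellipticity is known. Here are two examples.

(i) Let $u\in C^3(\U)$ solve $F(\nabla^2u)=0$, where $F\in C^1$ and the matrix $F'(\nabla^2u)$ is nonnegative definite and nonzero. Then $w=\nabla u$ solves the linearized equation. Hence the eigenvalues of $\nabla^2u(0)$ satisfy
$$\min\{|\lambda_1|,|\lambda_2|\}\le2\sup_\U|\nabla u-\nabla u(0)|.$$

(ii) Let $f\in C^2(\U,\R^N)$, $N\ge2$, solve an elliptic system $\sum a^{ij}(z,f,\nabla f)D_{ij}f=0$, such as the minimal surface system. Project $f$ orthogonally onto a plane containing the range of $\nabla f(0)$. It follows that the smaller singular value of $\nabla f(0)$ is at most $2\sup_\U|f-f(0)|$, in every codimension.
\end{remark}

The paper is arranged as follows. The central step is Theorem~\ref{angle} in Section~2. It says that a solution whose boundary values follow the unit circle to within the angle $\pi/6$ cannot vanish to second order. The value and the derivative at a point form a vector in $\R^6$, so Carath\'eodory's theorem on convex hulls reduces the boundary data to seven short arcs. A count of sign changes then forces the argument of the data to move backwards by a total angle $\pi$, whereas seven points allow only three backward moves. Section~2 also contains the approximation lemma which passes from smooth operators to arbitrary ones. In Section~3 we prove Theorem~\ref{main} and Corollary~\ref{direction}. Section~4 deals with quasiconformal solutions.

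\section{Auxiliary results}

\subsection{Boundary values of a solution with a double zero}
In this subsection $G$ is a bounded Jordan domain with smooth boundary, and
$$M=\sum_{i,j=1}^2 m^{ij}D_{ij}+\sum_{i=1}^2 b^iD_i$$
has real coefficients in $C^\infty(\overline G)$, with $\{m^{ij}\}$ symmetric and positive definite on $\overline G$. Solutions of $M[u]=0$ belong to $C^\infty(G)\cap C(\overline G)$. The maximum principle holds, and the Dirichlet problem is uniquely solvable for continuous data \cite[Theorems~3.1, 6.13 and 6.17]{GT}.

The first lemma is classical. It is the mechanism behind the Rad\'o--Kneser--Choquet theorem and its extensions; see \cite{Du,AN1}.

\begin{lemma}\label{four}
Let $u\not\equiv0$ be a real solution of $M[u]=0$ with $u(z_0)=0$ and $\nabla u(z_0)=0$ at some $z_0\in G$. Then there are four points of $\partial G$, in cyclic order, at which $u$ is alternately positive and negative.
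\end{lemma}

\begin{proof}
A nonzero solution vanishes only to finite order \cite{HW}. The first nonzero term of the Taylor expansion of $u$ at $z_0$ has degree at least two and is annihilated by $\sum m^{ij}(z_0)D_{ij}$. After a linear change of variables it is a homogeneous harmonic polynomial. Hence there are four short open segments $S_1,\dots,S_4$, issuing from $z_0$ in cyclic order, with $u>0$ on $S_1\cup S_3$ and $u<0$ on $S_2\cup S_4$. Let $G_k$ be the component of $\{z\in G:u(z)\ne0\}$ containing $S_k$.

If $G_1=G_3$, then $G_1\cup\{z_0\}$ contains a simple closed polygon which leaves $z_0$ along $S_1$ and returns along $S_3$. It encloses an initial part of $S_2$ or of $S_4$. Since $u\ge0$ on the polygon, this contradicts the maximum principle. Thus $G_1\ne G_3$, and similarly $G_2\ne G_4$.

By the maximum principle in $G_k$, there is $z_k\in\partial G_k\cap\partial G$ with $u(z_k)\ne0$. All points of $G$ near $z_k$ lie in $G_k$. We can therefore join $z_0$ to $z_k$ by a simple arc in $G_k$ which starts along $S_k$. These four arcs meet only at $z_0$, so their endpoints have the same cyclic order as the segments.
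\end{proof}

\begin{theorem}\label{angle}
Let $\gamma:\T\to\partial G$ be a homeomorphism. Let $g$ be a complex-valued solution of $M[g]=0$ which has no zero on $\partial G$ and satisfies
\begin{equation}\label{thirty}
\left|\arg\frac{g(\gamma(\zeta))}{\zeta}\right|<\frac\pi6,\qquad\zeta\in\T.
\end{equation}
Then $g$ and $\nabla g$ have no common zero in $G$.
\end{theorem}

\begin{proof}
Suppose that $g(z_0)=0$ and $\nabla g(z_0)=0$. We identify $\partial G$ with $\T$ by means of $\gamma$. By \eqref{thirty} we may write $g(e^{it})=|g(e^{it})|e^{i\varphi(t)}$, where $\varphi$ is continuous and, for some $\beta$,
\begin{equation}\label{beta}
\varphi(t+2\pi)=\varphi(t)+2\pi,\qquad|\varphi(t)-t|\le\beta<\frac\pi6.
\end{equation}
Fix a small $\eta>0$.

\smallskip
\emph{Step 1: Reduction to seven arcs.}
Choose a finite continuous partition of unity $\{\chi_j\}$ on $\T$, with $\chi_j\ge0$ and $\chi_j\not\equiv0$. We require that $\chi_j$ be supported in a closed arc $I_j$ of length less than $2\pi/7$, along which $\varphi$ oscillates by at most $\eta$. Let $g_j$ be the solution with boundary values $\chi_jg$, and put
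$$v_j=\big(g_j(z_0),\nabla g_j(z_0)\big)\in\R^6.$$
Since $\sum g_j=g$, we have $\sum v_j=0$. So the origin lies in the convex hull of the $v_j$. By Carath\'eodory's theorem, there are a nonempty set $J$ of at most seven indices and numbers $c_j>0$ such that $\sum_{j\in J}c_jv_j=0$. The solution $h=\sum_{j\in J}c_jg_j$ satisfies
$$h(z_0)=0,\qquad\nabla h(z_0)=0,\qquad h=\chi g\ \text{ on }\partial G,$$
where $\chi=\sum_{j\in J}c_j\chi_j$ is nonnegative and not identically zero.

The union of the $I_j$, $j\in J$, consists of $m\le7$ disjoint closed arcs $E_1,\dots,E_m$, which we number in cyclic order. Along each of them $\varphi$ oscillates by at most $7\eta$. Choose $t_1<\dots<t_m<t_1+2\pi$ with $e^{it_k}\in E_k$, and extend the sequence by $t_{k+m}=t_k+2\pi$. Put
$$\varphi_k=\varphi(t_k),\qquad\delta_k=\varphi_{k+1}-\varphi_k.$$
Then $\delta_{k+m}=\delta_k$ and $\sum_{k=1}^m\delta_k=2\pi$.

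\smallskip
\emph{Step 2: Lower estimate of $\sum|\delta_k|$.}
We average a count of sign changes over all directions, as in the classical estimates of total curvature \cite{Mi}. Call $\theta\in[0,\pi)$ \emph{good} if $\dist(\varphi_k-\theta,\pi\mathbf Z)>7\eta$ for every $k$. The good values have measure at least $\pi-98\eta$.

For a good $\theta$ consider the real solution $u=\operatorname{Im}(e^{-i\theta}h)$. Its boundary values are $\chi|g|\sin(\varphi-\theta)$. They vanish outside $\bigcup E_k$, and at the points of $E_k$ where $\chi>0$ they have the sign of $\sin(\varphi_k-\theta)$. In particular $u\not\equiv0$, so Lemma~\ref{four} applies. The four points given by the lemma lie in four different arcs, because each $E_k$ is connected and $u$ does not change sign on it. Thus the cyclic sequence $\sin(\varphi_k-\theta)$, $k=1,\dots,m$, has at least four sign changes.

A sign change between $k$ and $k+1$ requires a point of $\theta+\pi\mathbf Z$ to lie between $\varphi_k$ and $\varphi_{k+1}$. The set of such $\theta\in[0,\pi)$ has measure at most $|\delta_k|$. Integrating the number of sign changes over the good $\theta$, we obtain
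\begin{equation}\label{lower}
\sum_{k=1}^m|\delta_k|\ge4(\pi-98\eta).
\end{equation}

\smallskip
\emph{Step 3: Upper estimate of $\sum|\delta_k|$.}
Not all $\delta_k$ are negative. Divide the indices $k$ (mod $m$) with $\delta_k<0$ into maximal blocks of consecutive indices. Each block is followed by an index with $\delta_k\ge0$. As $m\le7$, there are at most three blocks. For a block $p,\dots,q$, \eqref{beta} gives
$$\delta_p+\dots+\delta_q=\varphi(t_{q+1})-\varphi(t_p)\ge-2\beta.$$
Consequently
\begin{equation}\label{upper}
\sum_{k=1}^m|\delta_k|=2\pi+2\sum_{k=1}^m\max\{-\delta_k,0\}\le2\pi+12\beta.
\end{equation}

Combining \eqref{lower} with \eqref{upper} and letting $\eta\to0$, we get $\beta\ge\pi/6$. This contradicts \eqref{beta}.
\end{proof}

\subsection{Approximation by smooth operators}
We return to an arbitrary operator $L$ satisfying \eqref{A}.

\begin{lemma}\label{max}
Let $G$ be a bounded open set, and let $u\in C(\overline G)\cap W^{2,2}_{\rm loc}(G)$ be real with $L[u]\ge0$ a.e. Then $\max_{\overline G}u=\max_{\partial G}u$.
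\end{lemma}

\begin{proof}
If the coefficient matrix is positive definite at every point, this is the case $f=0$ of Aleksandrov's maximum principle \cite[Theorem~9.1]{GT}, which needs no uniform ellipticity. In general put $u_\varepsilon=u+\varepsilon|z|^2$, so that $L[u_\varepsilon]\ge2\varepsilon$. With the positive measurable function $\eta=\varepsilon/(1+|\Delta u_\varepsilon|)$ we have $(L+\eta\Delta)[u_\varepsilon]\ge0$. Apply the positive definite case and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{approx}
Let $w$ be a solution in $D$, and let $B$ be a disk with $\overline B\subset D$. There are operators $L_n=\sum a_n^{ij}D_{ij}$ with smooth positive definite coefficient matrices in $\CC$, and functions $w_n\in C^\infty(B)\cap C(\overline B)$ with $L_n[w_n]=0$, such that
$$w_n\to w\ \text{ uniformly on }\overline B,\qquad\nabla w_n\to\nabla w\ \text{ a.e. in }B.$$
\end{lemma}

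\begin{proof}
Replace $A$ by $I/2$ outside $B$ and mollify. We obtain smooth matrices $\tilde A_n\ge0$ of trace one which converge to $A$ a.e. in $B$. By dominated convergence,
$$\varepsilon_n:=\frac1n+\Big\|\sum(\tilde a_n^{ij}-a^{ij})D_{ij}w\Big\|_{L^2(B)}\longrightarrow0.$$
Let $L_n$ have the matrix $A_n=\tilde A_n+\varepsilon_nI$. Then $\|L_n[w]\|_{L^2(B)}\le C\varepsilon_n$ with $C$ independent of $n$. By \cite[Theorem~9.15]{GT} there is $h_n\in W^{2,2}(B)\cap W_0^{1,2}(B)$ with $L_n[h_n]=L_n[w]$. The function $w_n=w-h_n$ solves $L_n[w_n]=0$, and so it is smooth in $B$.

We show that $h_n$ is bounded in $W^{2,2}(B)$. Let $h$ be its real or imaginary part, and write $\|\nabla^2h\|$ for the Hilbert--Schmidt norm of the Hessian. The Cayley--Hamilton identity for $\nabla^2h$ gives
$$L_n[h]\,\Delta h=\tr\big(A_n(\nabla^2h)^2\big)+(\tr A_n)\det\nabla^2h\ge\varepsilon_n\|\nabla^2h\|^2+(1+2\varepsilon_n)\det\nabla^2h.$$
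Since $B$ is convex and $h$ vanishes on $\partial B$, we have the Miranda--Talenti inequality $\int_B\|\nabla^2h\|^2\le\int_B(\Delta h)^2$; see \cite{Ta}. Equivalently, $\int_B\det\nabla^2h\ge0$. Therefore
$$\varepsilon_n\int_B\|\nabla^2h\|^2\le\int_BL_n[h]\,\Delta h\le\sqrt2\,C\varepsilon_n\Big(\int_B\|\nabla^2h\|^2\Big)^{1/2}.$$
Together with the zero boundary values, this gives the required bound.

A subsequence of $h_n$ now converges to some $h_\infty$ weakly in $W^{2,2}(B)$, strongly in $W^{1,2}(B)$, and uniformly on $\overline B$. As $A_n\to A$ boundedly and a.e., $L_n[h_n]\to L[h_\infty]$ weakly in $L^2(B)$. Hence $L[h_\infty]=0$. Also $h_\infty=0$ on $\partial B$, so $h_\infty=0$ by Lemma~\ref{max}. Along a further subsequence, $\nabla h_n\to0$ a.e.
\end{proof}

\section{Proof of the main theorem}

We first transfer Theorem~\ref{angle} to the operator $L$.

\begin{lemma}\label{remainder}
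Let $w$ be a solution in $D$. There is a null set $E\subset D$ with the following property. Let $z\in D\setminus E$, and let $G$ be a Jordan domain with $z\in G$ and $\overline G\subset\U(z,r)\subset D$ for some $r$. Let $\gamma:\T\to\partial G$ be a homeomorphism and $S$ a real $2\times2$ matrix. Put
\begin{equation}\label{g}
g(z')=S\big(w(z')-w(z)-\nabla w(z)(z'-z)\big).
\end{equation}
Then
$$\max_{\zeta\in\T}|g(\gamma(\zeta))-\zeta|\ge\frac12.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{approx} in each disk $B$ with rational center and radius such that $\overline B\subset D$. Let $E$ be the union of the countably many null sets on which the gradients fail to converge to $\nabla w$.

Suppose that the maximum is less than $1/2$. We may assume that $\partial G$ is smooth. Indeed, let $F:\U\to G$ be conformal with $F(0)=z$. It extends to a homeomorphism of the closures. For $s<1$ close to $1$, replace $G$ by $F(s\U)$ and $\gamma(\zeta)$ by $F\big(sF^{-1}(\gamma(\zeta))\big)$. The strict inequality is preserved.

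One of the disks $B$ contains $\overline G$. Define $g_n$ by \eqref{g}, with the corresponding $w_n$ in place of $w$. Since $L_n$ annihilates affine functions,
$$L_n[g_n]=0,\qquad g_n(z)=0,\qquad\nabla g_n(z)=0.$$
As $z\notin E$, we have $g_n\to g$ uniformly on $\overline G$. So for large $n$, $|g_n(\gamma(\zeta))-\zeta|<1/2$ on $\T$. This implies \eqref{thirty}, because $\arcsin\frac12=\frac\pi6$, and we have a contradiction with Theorem~\ref{angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let first $z\in D\setminus E$, and put $T=\nabla w(z)$.

\smallskip
\emph{Step 1: Proof of} (a).
Suppose that $l(T)>2R/r$, and choose $r'<r$ with $l(T)>2R/r'$. In Lemma~\ref{remainder} take $G=\U(z,r')$, $\gamma(\zeta)=z+r'\zeta$ and $S=-T^{-1}/r'$. Then
$$|g(\gamma(\zeta))-\zeta|=\frac{\big|T^{-1}\big(w(\gamma(\zeta))-w(z)\big)\big|}{r'}\le\frac{R}{r'\,l(T)}<\frac12,$$
which is impossible.

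\smallskip
\emph{Step 2: Proof of} (b).
Suppose that $|T|<R/(2r)$, and choose $R'<R$ with $|T|<R'/(2r)$. By invariance of domain, the restriction of $w$ to $\U(z,r)$ has a continuous inverse $w^{-1}$. Take
$$G=w^{-1}\big(\U(w(z),R')\big),\qquad\gamma(\zeta)=w^{-1}\big(w(z)+R'\zeta\big),\qquad S=I/R'.$$
Then
$$|g(\gamma(\zeta))-\zeta|=\frac{|T(\gamma(\zeta)-z)|}{R'}\le\frac{|T|\,r}{R'}<\frac12,$$
which is again impossible.

\smallskip
\emph{Step 3: The case $w\in C^1$.}
Given any $z\in D$, choose $z_k\notin E$ with $z_k\to z$, and put $r_k=r-|z_k-z|$. Under the hypothesis of (a), we have $|w-w(z_k)|\le R+o(1)$ in $\U(z_k,r_k)$. Under the hypothesis of (b), fix $R'<R$. For large $k$ the disk $\U(z_k,r_k)$ contains the compact set $w^{-1}(\overline{\U(w(z),R')})$, so its image contains $\U(w(z_k),R'-o(1))$. In both cases apply the inequality at $z_k$ and let $k\to\infty$. In the second case, then let $R'\to R$.

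\smallskip
\emph{Step 4: Sharpness.}
Like Hall's extremal mapping \cite{Ha}, our examples have threefold symmetry. They are built from quotients of harmonic functions.

Fix $0<\eta<\pi/12$. Choose a smooth odd function $\psi:\R\to\R$ such that
$$\psi'>0,\qquad\psi\Big(t+\frac{2\pi}3\Big)=\psi(t)+\frac{2\pi}3,\qquad\psi(\eta)=\frac\pi3-\eta.$$
Note that $\psi(\pi/3)=\pi/3$. Hence on the set
$$Q=\big\{t:\eta\le\dist(t,\tfrac{2\pi}3\mathbf Z)\le2\eta\big\}$$
we have $\pi/3-3\eta\le|\psi(t)-t|\le\pi/3$. Let $\rho$ be a smooth, positive, even, $2\pi/3$-periodic function such that $\rho\,dt/2\pi$ is a probability measure on $[0,2\pi]$ giving $Q$ mass at least $1-\eta$. Then
\begin{equation}\label{c}
c:=\frac1{2\pi}\int_0^{2\pi}\rho(t)e^{i(\psi(t)-t)}\,dt=\frac1{2\pi}\int_0^{2\pi}\rho(t)\cos(\psi(t)-t)\,dt=\frac12+O(\eta).
\end{equation}

With $P$ denoting the Poisson integral in $\U$, define
$$H=P[\rho],\qquad X=\frac{P[\rho e^{i\psi}]}{H},\qquad W=\frac{P[\rho e^{it}]}{H}.$$
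The mappings $X$ and $W$ are smooth on $\overline\U$, and are annihilated by
$$M=\Delta+2\langle\nabla\log H,\nabla\,\cdot\,\rangle.$$
The Fourier series of $\rho e^{i\psi}$ and $\rho e^{it}$ contain only frequencies congruent to $1$ modulo $3$, and $H(0)=1$. Therefore
\begin{equation}\label{XW}
X(\zeta)=c\zeta+O(|\zeta|^2),\qquad W(\zeta)=\zeta+O(|\zeta|^2).
\end{equation}

We check that $X$ is a diffeomorphism of $\overline\U$. Its boundary values $e^{i\psi}$ form a diffeomorphism of $\T$. For a unit vector $e$ and $b\in\R$, the function $\langle X,e\rangle-b$ is thus not identically zero and has at most two sign changes on $\T$. By Lemma~\ref{four}, $\langle X,e\rangle$ has no critical point in $\U$. So $\det\nabla X\ne0$ in $\U$.

Next, $|X|<1$ in $\U$, since $X(\zeta)$ is an average of $e^{i\psi}$ with a positive weight. Also $M[|X|^2]\ge0$. By the Hopf lemma \cite[Lemma~3.4]{GT}, the radial derivative of $|X|^2$ is positive on $\T$. Together with $\psi'>0$, this gives $\det\nabla X>0$ on $\T$. Thus $X$ is a local diffeomorphism of $\overline\U$ which preserves the interior and the boundary. It is therefore a covering map, and hence a diffeomorphism. The same proof applies to $W$.

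Put $w=W\circ X^{-1}$ and write $X=X_1+iX_2$. Since $M[X]=0$, the chain rule gives
$$0=M[w\circ X]=\sum_{i,j=1}^2\langle\nabla X_i,\nabla X_j\rangle\,(D_{ij}w)\circ X.$$
So $w$ is a solution for an operator whose matrix is smooth and positive definite on $\overline\U$. Interchanging $X$ and $W$, we see that $w^{-1}$ is a solution for another such operator. Both mappings are diffeomorphisms of $\overline\U$ fixing $0$. By \eqref{c} and \eqref{XW},
$$l(\nabla w(0))=\frac1c\to2,\qquad|\nabla w^{-1}(0)|=c\to\frac12\qquad\text{as }\eta\to0.$$
This completes the proof.
\end{proof}

\begin{remark}
The angle $\pi/6$ in Theorem~\ref{angle} is also sharp. The solution $g=X-cW$ vanishes to second order at $0$, while $|\arg(g/X)|\le\arcsin c$ on $\T$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{direction}]
Let $\mathcal G\subset\R^2$ be the set of gradients $\nabla u(z)$ of real $C^1$ solutions with $|u-u(z)|\le r$ in $\U(z,r)$. It is convex and symmetric. Its support function, with values in $[0,\infty]$, is lower semicontinuous and so attains its minimum $s_0$ on $\T$ at some $\xi$.

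If $0<s<s_0$, then $\mathcal G$ contains $(s,0)$ and $(0,s)$. Let $u_1,u_2$ be corresponding solutions, and put $w=u_1+iu_2$. Then $\nabla w(z)=sI$ and $|w-w(z)|\le\sqrt2\,r$. Theorem~\ref{main}(a) gives $s\le2\sqrt2$. Hence $s_0\le2\sqrt2$, which is the assertion.
\end{proof}

\section{Quasiconformal solutions}

\subsection{Interior estimates of gradient}
We use two standard distortion theorems; see \cite[Theorem~18.1]{Va} and \cite[Section~II.9]{LV}.

\begin{proposition}\label{distortion}
There are $\tau=\tau(K)\in(0,1)$ and $\kappa=\kappa(K)\ge1$ such that every $K$-q.c. mapping $f$ of $D$ onto $\Omega$ has the following properties. If $D\neq\CC$, then $\Omega\ne\CC$ and
$$f\big(\U(z,\tau d_D(z))\big)\subset\U\big(f(z),d_\Omega(f(z))\big),\qquad z\in D.$$
If $D=\CC$, then $\Omega=\CC$ and
$$\max_{|z|=r}|f(z)-f(0)|\le\kappa\min_{|z|=r}|f(z)-f(0)|,\qquad r>0.$$
\end{proposition}

Recall also that the inverse of a $K$-q.c. mapping $w$ is $K$-q.c., that both mappings preserve null sets, and that $|\nabla w^{-1}|\circ w=1/l(\nabla w)$ a.e.

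\begin{proof}[Proof of Theorem~\ref{interior}]
Let $z$ be a point at which Theorem~\ref{main} holds. Suppose that $D\ne\CC$, and write $d=d_D(z)$ and $d'=d_\Omega(w(z))$. Proposition~\ref{distortion}, applied to $w$ and to $w^{-1}$, gives
$$w(\U(z,\tau d))\subset\U(w(z),d'),\qquad w(\U(z,d))\supset\U(w(z),\tau d').$$
By Theorem~\ref{main},
$$l(\nabla w(z))\le\frac{2d'}{\tau d},\qquad|\nabla w(z)|\ge\frac{\tau d'}{2d}.$$
Since $|\nabla w|\le K\,l(\nabla w)$ a.e., \eqref{qh} follows with $C=2K/\tau$.

Now let $D=\CC$. We may assume that $w(0)=0$. Put
$$m(r)=\max_{|z'|=r}|w(z')|,\qquad s=\liminf_{r\to\infty}\frac{m(r)}r.$$
Then $\U(0,m(r)/\kappa)\subset w(\U(0,r))\subset\U(0,m(r))$. For large $r$, apply part (a) of Theorem~\ref{main} in $\U(z,r-|z|)$ and part (b) in $\U(z,r+|z|)$. Letting $r\to\infty$, we obtain
$$l(\nabla w(z))\le2s,\qquad|\nabla w(z)|\ge\frac{s}{2\kappa}.$$
It follows that $0<s<\infty$ and that $w/s$ is $2K\kappa$-bi-Lipschitz.
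\end{proof}

\subsection{Estimates up to the boundary}
We improve the H\"older exponent given by Mori's theorem in finitely many steps. Self-improvement arguments in the same spirit were used for the Laplacian in \cite{AM,KS,GK}.

\begin{proof}[Proof of Theorem~\ref{global}]
Write $d=d_D$. The positive constants $c,C$ depend only on the data in the statement, and may change from line to line.

Conformal mappings of $\U$ onto $D$ and $\Omega$ are bi-Lipschitz by Kellogg's theorem \cite[Theorem~3.5]{Po}. Mori's theorem \cite[Section~II.3]{LV} says that a $K$-q.c. selfmapping $f$ of $\U$ fixing $0$ satisfies $|f(z)-f(z')|\le16|z-z'|^{1/K}$. Applying these two facts to $w$ and $w^{-1}$, we get
$$c\,d^{K}\le d_\Omega\circ w\le Cd^{1/K}\qquad\text{in }D.$$

Choose $\varrho\in C^2(\overline\Omega)$, positive in $\Omega$ and equal to $d_\Omega$ near $\partial\Omega$. Put $v=\varrho\circ w$. Then
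\begin{equation}\label{holder}
c\,d^K\le v\le Cd^{1/K},
\end{equation}
so $v$ extends continuously by zero to $\partial D$. Since $\nabla w$ is locally bounded by Theorem~\ref{interior}, we have $v\in W^{2,2}_{\rm loc}(D)$. From $L[w]=0$ it follows that
$$L[v]=\sum_{i,j=1}^2a^{ij}\big\langle\nabla^2\varrho(w)D_iw,D_jw\big\rangle.$$
Hence, by \eqref{qh},
\begin{equation}\label{Lv}
|L[v]|\le C|\nabla w|^2\le C\,\frac{v^2}{d^2}.
\end{equation}
We shall prove that $v$ is comparable to $d$.

\smallskip
\emph{Step 1: Barriers.}
For small $\delta<1$, the function $d$ is $C^2$ on the closure of $D_\delta=\{z\in D:d(z)<\delta\}$. There
$$L[d^t]=t(t-1)d^{t-2}\langle A\nabla d,\nabla d\rangle+t\,d^{t-1}L[d],\qquad|L[d]|\le C.$$
We use \eqref{normal} and the inequality $\mu<1$. For each fixed $t$, after decreasing $\delta$, we have in $D_\delta$
\begin{align}
L[d^t]&\le-c\,d^{t+\mu-2}&&\text{if }0<t<1,\label{bar1}\\
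L[d^t\pm d]&\ge c\,d^{t+\mu-2}&&\text{if }1<t<2-\mu.\label{bar2}
\end{align}

\smallskip
\emph{Step 2: The upper bound.}
Put $\sigma=1/K-\mu>0$. Suppose that $v\le Cd^s$ in $D$ for some $s\in(0,1]$. By \eqref{holder} this is true for $s=1/K$. From \eqref{holder} and \eqref{Lv},
\begin{equation}\label{boot}
|L[v]|\le Cd^{s+1/K-2}\le Cd^{t+\mu-2}\quad\text{in }D_\delta,\qquad\text{for all }t\le s+\sigma.
\end{equation}

If $s+\sigma\le1$, take $t=s+\sigma/2<1$. By \eqref{bar1} and \eqref{boot}, for a large constant $N$ we have $L[v-Nd^t]\ge0$ in $D_\delta$ and $v-Nd^t\le0$ on $\partial D_\delta$. Lemma~\ref{max} gives $v\le Nd^t$ in $D_\delta$, and so $v\le Cd^t$ in $D$. Thus $s$ can be replaced by $s+\sigma/2$.

After finitely many steps we reach $s+\sigma>1$. Fix $t$ with $1<t<\min\{s+\sigma,2-\mu\}$. By \eqref{bar2} and \eqref{boot}, the same argument applies to $v-N(d-d^t)$. It yields $v\le Cd$ in $D$.

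\smallskip
\emph{Step 3: The lower bound.}
By Step 2 and \eqref{Lv}, $L[v]\le C_1v/d$ for some constant $C_1$. Put $\phi=d+d^t$, with the last value of $t$. Since $t+\mu-2<0$, \eqref{bar2} shows that for small $\delta$,
$$L[\phi]\ge2C_1\ge C_1\phi/d\qquad\text{in }D_\delta.$$
By \eqref{holder} there is $b>0$, depending only on the data, such that $v\ge b\phi$ on $\partial D_\delta$. On the open set $O=\{z\in D_\delta:v<b\phi\}$ we have
$$L[b\phi-v]\ge C_1(b\phi-v)/d\ge0,$$
and $b\phi-v=0$ on $\partial O$. By Lemma~\ref{max}, $O$ is empty. Together with \eqref{holder}, this gives $v\ge cd$ in $D$.

\smallskip
\emph{Step 4: Conclusion.}
Now \eqref{qh} gives $c\le l(\nabla w)\le|\nabla w|\le C$ a.e. in $D$. So both $w$ and $w^{-1}$ have bounded derivatives. In a bounded $C^2$ domain the inner distance is comparable to the Euclidean distance. Hence $w$ is bi-Lipschitz.
\end{proof}

\subsection{The differential inequality}
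Finally we show that the right-hand side in the preceding theorems has to be exactly zero. The construction is an elementary iterated lamination; compare \cite{AFS}.

\begin{proposition}\label{inhom}
Let $\varepsilon>0$ and let $N$ be a positive integer. There are a smooth positive definite matrix function $A$ of trace one, equal to $I/2$ near $\T$, and a smooth $5$-q.c. diffeomorphism $w$ of $\U$, equal to the identity near $\T$, such that
$$|L[w]|\le\varepsilon\le\varepsilon|\nabla w|^2,\qquad w(0)=0,\qquad\nabla w(0)=2^NI.$$
\end{proposition}

\begin{proof}
Choose $\psi\in C_0^\infty(-1,1)$ with $\psi(s)=s$ near $0$ and $-\frac12\le\psi'\le1$. Choose $\chi\in C_0^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For small $\delta>0$ put
$$F_\delta(x,y)=\big(x+\delta\psi(x/\delta)\chi(y),\,y\big).$$
This is a diffeomorphism of $\U$. It is the identity near $\T$ and equals $(2x,y)$ near $0$. Moreover
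$$\nabla F_\delta=\begin{pmatrix}p&O(\delta)\\0&1\end{pmatrix},\quad\frac12\le p\le2,\qquad\delta^2D_{11}F_\delta+(1-\delta^2)D_{22}F_\delta=O(\delta).$$

Take a small closed disk centered at $0$, in a neighborhood of which $F_\delta$ is linear. In this disk precompose $F_\delta$ with a rescaled copy of $F_{\delta'}$, with the roles of $x$ and $y$ interchanged. The new derivative there is $\operatorname{diag}(2,p)+O(\delta')$ with $\frac12\le p\le2$, and the new mapping equals $2z$ near $0$. Perform this pair of operations $N$ times in all, in smaller and smaller disks. The resulting mapping $w$ equals $2^Nz$ near $0$, and $|\nabla w|\ge1$ everywhere.

The second derivatives of $w$ are supported in $2N$ disjoint compact subsets of $\U$, one for each operation. On each of them let $A$ be $\operatorname{diag}(\delta^2,1-\delta^2)$, with the parameter and the order of coordinates belonging to that operation. Extend $A$ by a partition of unity, so that it equals $I/2$ near $\T$. If each parameter is chosen small enough after its disk has been fixed, then $w$ is $5$-q.c. and $|L[w]|\le\varepsilon$.
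\end{proof}

\end{document}
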